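\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\lo}{\mathrm{lo}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Mag}{Mag}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\title{Duality of metric entropy for zonoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

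\begin{abstract}
  Pietsch's duality conjecture for metric entropy is false in general,
  and is known to hold under a $K$-convexity hypothesis which excludes
  $L_1$. We prove that the conjectured inequality
  $\log N(Z, aK^\circ) \le b \log N(K, Z^\circ)$ holds with absolute
  constants for every zonoid $Z$ and every symmetric convex body
  $K$. As applications, we show that $e_{bk}(u^*) \le a' e_k(u)$ for
  every operator $u$ with values in $L_1$, and obtain a dual Sudakov
  inequality for zonoids in terms of Holmes--Thompson intrinsic
  volumes.
\end{abstract}

\maketitle

MSC class: 47B06; 46B07, 52A21, 52C17, 94A17

\section{Introduction}
\label{S:intro}

An operator between Banach spaces is compact exactly when its adjoint
is. In 1972 Pietsch \cite{Pietsch} asked for a quantitative form of
this fact in terms of covering numbers. The resulting duality
conjecture was proved for operators to or from a Hilbert space
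\cite{AMS}, then to or from a $K$-convex space \cite{AMST}, and was
recently disproved in general \cite{OpenAI}. A space is $K$-convex
precisely when it does not contain the spaces $\ell_1^n$ uniformly, so
$L_1$ is the basic example left undecided by these results.

The main result of this paper, Theorem \ref{T:main}, proves the
conjectured inequality when the target space is $L_1$ or one of its
subspaces. In geometric terms, it bounds the number of translates of
an arbitrary symmetric convex body needed to cover a zonoid by the
corresponding number for the polar bodies, with no dependence on the
dimension.

Below, a \textbf{symmetric convex body} is a compact convex set
$K = -K \subseteq \R^n$ with nonempty interior. Its support function
is $h_K$, and its polar is $K^\circ = \{y : h_K(y) \le 1\}$. The
\textbf{covering number} $N(K,T)$ is the least number of translates of
$T$ whose union contains $K$. As formulated in \cite[Conjecture
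2]{AMS}, the duality conjecture asks for absolute constants $a, b$
such that
\begin{equation}
  \label{E:duality}
  \log N(T^\circ, a K^\circ) \le b \log N(K,T)
\end{equation}
for all symmetric convex bodies $K$ and $T$.

A \textbf{zonotope} is a linear image of a cube
$B_\infty^d = [-1,1]^d$, and a \textbf{zonoid} is a Hausdorff limit of
zonotopes; ours will have nonempty interior. A symmetric convex body
$Z$ is a zonoid if and only if $Z^\circ$ is the unit ball of a space
isometric to a subspace of $L_1$, also called a \textbf{hypermetric}
normed space (see \cite[Section 3.5]{Schneider} and \cite{Meckes}).
Ellipsoids, cubes, and the balls $B_p^n$ for $2 \le p \le \infty$ are
zonoids.

K\"onig and Milman \cite{KoMi} proved \eqref{E:duality} up to an
additive error proportional to $n$. Artstein, Milman, and Szarek
\cite{AMS} proved it when $K$ or $T$ is an ellipsoid. Building on
\cite{BPST}, they and Tomczak-Jaegermann \cite{AMST} obtained it with
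$a$ and $b$ depending on the $K$-convexity constant of either body;
for the cube this constant is unbounded as $n \to \infty$.
E.~Milman \cite{EMilman} showed that $a = C \log (1+n)$ and
$b = C \log (1+n) \log \log (2+n)$ always suffice. Hu, Peale, and
Reingold \cite{HPR} gave a dimension-free comparison for two classes
of functions, with a factor depending on the scale and on uniform
bounds for both classes. Finally, the examples in \cite{OpenAI} show
that \eqref{E:duality} fails when the covering body $K^\circ$ on the
left is a cube. We show that it holds whenever the covered body
$T^\circ$ is a cube, or any other zonoid.

\begin{thm}
  \label{T:main}
  There is an absolute constant $b \in \mathbb{N}$ such that for every
  $n$, every zonoid $Z \subseteq \R^n$, and every symmetric convex
  body $K \subseteq \R^n$,
  \[
    \log N(Z, 512 K^\circ) \le b \log N(K, Z^\circ).
  \]
\end{thm}

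The value of $b$ given by the proof is very large, and we make no
attempt to optimize it.

The plan of the proof has a parallel in the work of Meckes \cite{Meckes} on
magnitude. There a hypermetric space is approximated by subspaces of
$\ell_1^d$, where a scale-dependent invariant can be bounded from
above by a coordinatewise computation. Comparing this with the
elementary lower bound supplied by a separated set, at a scale
proportional to the logarithm of its size, gives Sudakov's
inequality. We make a similar comparison, with a different scale-dependent
quantity in place of magnitude. Our upper and lower bounds for it are
both easy, but they are effective at very different scales. The new
ingredient, Proposition \ref{T:scale}, passes between these scales
with summable losses. It observes vectors through random coordinate
hyperplanes, the same ones which explain the positive definiteness of
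the kernel $e^{-\norm{x-y}_1}$ on which magnitude is built.

The conjecture was first posed for operators. The \textbf{entropy
  number} $e_k(u)$ of an operator $u : X \to Y$ between real Banach
spaces is the infimum of those $\eps$ for which $2^{k-1}$ balls of
radius $\eps$ cover the image of the unit ball of $X$.

\begin{cor}
  \label{T:operators}
  For every operator $u$ from a Banach space into an $L_1$ space, and
  every operator $v$ from a $C(\Omega)$ or $L_\infty$ space into a
  Banach space,
  \[
    e_{bk}(u^*) \le 2048\, e_k(u)
    \qquad \text{and} \qquad
    e_{bk}(v) \le 2048\, e_k(v^*)
  \]
  for all $k \ge 1$.
\end{cor}

Theorem \ref{T:main} also converts the magnitude bound of
\cite{Meckes} into a bound on covering numbers of zonoids. Here
$\mu_m^E$ denotes the $m^{\mathrm{th}}$ Holmes--Thompson intrinsic
volume of the normed space $E$, normalized as in \cite{Meckes}.

\begin{cor}
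  \label{T:dual-Sudakov}
  Let $E$ be the normed space whose unit ball is the polar of a zonoid
  $Z \subseteq \R^n$, and let $K$ be a symmetric convex body. If
  $t, k > 0$ satisfy $2\sum_{m=0}^n (t/4)^m \mu_m^E(K) \le e^k$, then
  \[
    \log N\Bigl(Z, \frac{512 k}{t} K^\circ\Bigr) \le bk.
  \]
\end{cor}

For a restricted class of bodies, \eqref{E:duality} and the opposite
inequality are different statements. We do not prove the opposite
inequality for zonoids; see Question \ref{Q:reverse}.

\medskip

Section \ref{S:proof} deduces Theorem \ref{T:main} from Proposition
\ref{T:scale}, which is proved in Section \ref{S:scale}. Corollaries
\ref{T:operators} and \ref{T:dual-Sudakov} are proved in Sections
\ref{S:operators} and \ref{S:Sudakov}, and Section \ref{S:remarks}
comments on the opposite inequality.

\section{Proof of Theorem \ref{T:main}}
\label{S:proof}

Logarithms are natural, and $I(\,\cdot\,;\,\cdot\,)$ denotes mutual
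information. We use the chain rule, the data processing inequality,
and the inequalities of Pinsker and Fano. We also use that mutual
information on finite sets is continuous, concave in the law of the
input, and convex in the transition kernel. All of these can be found
in \cite{CoTh}. We write $[d] = \{1, \dots, d\}$; absolute values,
signs, and products with indicators $\ind_A$ of sets $A \subseteq [d]$
are taken coordinatewise, with $\sgn 0 = 1$.

Most of the work goes into the following special case.

\begin{prop}
  \label{T:bounded}
  Let $K = -K \subseteq B_1^d$ be compact and convex, and let
  $\net \subseteq K$ be a finite $2^{-7}$-net for $K$ in
  $\ell_1^d$. If $S \subseteq B_\infty^d$ is finite and
  $h_K(f - f') > 1/4$ for all distinct $f, f' \in S$, then
  $\abs{S} \le \abs{\net}^C$, where $C$ is an absolute constant.
\end{prop}

Fix such $K$, $\net$, and $S$, and put $k = \log \abs{\net}$. If
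$\abs{\net} = 1$ then $K \subseteq 2^{-7} B_1^d$ by symmetry, and
$\abs{S} \le 1$. So we assume that $k \ge \log 2$.

Identify $(\omega, z) \in [d] \times \R$ with the hyperplane
$\{x : x_\omega = z\}$, and give $[d] \times \R$ the product
$\abs{\,\cdot\,}$ of counting measure and Lebesgue measure. The set
$G(x)$ of hyperplanes which strictly separate $0$ from $x$ has measure
$\norm{x}_1$. Define
\[
  m(x,y) = \abs{G(x) \setminus G(y)} = \sum_{\omega=1}^d m(x_\omega, y_\omega),
\]
where for real numbers $m(p,q)$ is the length of the part of the
segment from $0$ to $p$ which is not in the segment from $0$ to
$q$. This function is positively homogeneous and $1$-Lipschitz in $p$,
and for $\abs{\phi} \le 1$,
\begin{equation}
  \label{E:m}
  \abs{p} - \abs{q} \le m(p,q) \le \min\{\abs{p}, \abs{p-q}\},
  \qquad
  p(\phi - \sgn q) \le 2 m(p,q).
\end{equation}
For the last inequality, note that either $p \sgn q \ge 0$ and the
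left side is nonpositive, or $m(p,q) = \abs{p}$.

Let $\mu$ be a probability measure on $S$ and $L \ge 1$ an integer. An
\textbf{$L$-test} for $\mu$ is a finitely valued random triple
$(f, X, A)$ with $f \sim \mu$, $X \in K$, and $A \subseteq [d]$, such
that
\[
  \Prob(\omega \in A \mid f) \le 1/L \qquad \text{for every } \omega \in [d].
\]
An \textbf{$L$-reply} is a random pair $(g,y)$, jointly distributed
with the test, with $g \in \{-1,1\}^d$ and
\[
  y \in \net_L = \{cz : z \in \net,\ c \in [L]\}.
\]
Its \textbf{loss} is
\[
  \ell = \inprod{X \ind_{A^c}}{f - g} + 2 m(X \ind_A, y).
\]
Thus $g$ should imitate $f$ outside $A$, while $y$ should envelop $X$
on $A$. For $\lambda > 0$ the \textbf{value} of the test is
\[
  v_{\lambda,L}(f,X,A) = \min \Bigl\{ \E \ell + \frac{1}{\lambda} I(f,X,A ; g,y) \Bigr\},
\]
the minimum being over all $L$-replies. We let $V_{\lambda,L}(\mu)$ be
the supremum of the values of all $L$-tests for $\mu$.

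Three remarks will be useful. First, on laws supported in a fixed
finite set, $v_{\lambda,L}$ is continuous and concave. Second,
$\abs{\ell} \le 2$, so comparison with a constant reply shows that an
optimal reply satisfies
\begin{equation}
  \label{E:optimal}
  I(f,X,A; g,y) \le 4 \lambda.
\end{equation}
Third, allowing $g \in [-1,1]^d$ does not lower the value, since
rounding $g$ to random signs with mean $g$ preserves $\E \ell$ and
does not increase the information.

\begin{lemma}
  \label{T:bounds}
  For all $\mu$, $\lambda$, and $L$,
  \[
    \frac{1}{8} \Bigl(1 - \sum_{f \in S} \mu(f)^2\Bigr) - \frac{\lambda}{2}
    \le V_{\lambda,L}(\mu) \le \frac{1}{64} + \frac{k}{\lambda}.
  \]
\end{lemma}

\begin{proof}
  For the upper bound, let $y$ be a point of $\net$ nearest to $X$,
  and let $g = \sgn y$. By \eqref{E:m}, $\ell \le 2\norm{X-y}_1 \le 1/64$,
  and the information is at most $k$.

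  For the lower bound, choose $x(f,f') = -x(f',f) \in K$ with
  $\inprod{x(f,f')}{f-f'} > 1/4$ whenever $f \neq f'$. Let $f, f^*$ be
  independent with law $\mu$, and take $X = x(f,f^*)$ and
  $A = \emptyset$. Exchanging $f$ and $f^*$ shows that $\E X = 0$ and
  \[
    \E \inprod{X}{f} = \tfrac12 \E \inprod{X}{f - f^*} \ge \tfrac18 \Prob(f \neq f^*).
  \]
  Since $\abs{\inprod{X}{g}} \le 1$ and $\E X = 0$, Pinsker's
  inequality gives
  $\E \inprod{X}{g} \le \sqrt{2 I(X;g)} \le \lambda/2 + I(X;g)/\lambda$
  for every reply.
\end{proof}

The upper bound is useful when $\lambda$ is large compared with $k$,
and the lower bound when $\lambda$ is small. They are connected by the
next result, in which $\mu_W$ denotes the conditional law of $f$ given
$W$.

\begin{prop}
  \label{T:scale}
  Let $R \ge 1$ and $L \ge 3$ be integers, put $L' = L^{13^R}$ and
  $\Gamma = \log L'$, and suppose that $L \ge 64 \Gamma^7$. For every
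  $\mu$ and $\lambda$ there is a finitely valued random variable $W$,
  jointly distributed with $f \sim \mu$, such that
  \[
    I(f;W) \le 64 \Gamma^7 \lambda
    \qquad \text{and} \qquad
    \E V_{\lambda/L, L'}(\mu_W) \le V_{\lambda,L}(\mu) + \frac{50}{R}.
  \]
\end{prop}

\begin{proof}[Proof of Proposition \ref{T:bounded}]
  Let $R_j = 6400 \cdot 2^j$, so that $\sum_{j \ge 0} 50/R_j =
  1/64$. Fix an integer $L_0$ with $\log L_0 \ge 13^{R_0}$; then
  $64 (\log L)^{49} \le L$ for all $L \ge L_0$. Put $L_{-1} = L_0$,
  $\lambda_0 = 64k$, and for $j \ge 0$
  \[
    L_{j+1} = L_j^{13^{R_j}}, \qquad \Gamma_j = \log L_{j+1}, \qquad
    \lambda_{j+1} = \lambda_j / L_j.
  \]
  For $j \le 1$ we have
  $\Gamma_j \le 13^{3R_0} \log L_0 \le (\log L_0)^4$. For $j \ge 2$ we
  have $\Gamma_j = 13^{6R_{j-2}} \log L_{j-1}$ and
  $13^{R_{j-2}} \le \log L_{j-1}$. In all cases
  $\Gamma_j \le (\log L_{j-1})^7$, and so
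  $64 \Gamma_j^7 \le L_{j-1} \le L_j$.

  Let $\mu$ be uniform on $S$, and choose $J$ with
  $\lambda_J \le 1/32$. Apply Proposition \ref{T:scale} with the
  parameters $R_j, L_j, \lambda_j$ for $j = 0, \dots, J-1$, each time
  to the conditional law of $f$ given the variables already
  constructed. If $W$ is the list of all these variables, then by the
  chain rule
  \[
    I(f;W) \le \sum_{j \ge 0} L_{j-1} \lambda_j
    = L_0 \lambda_0 + \sum_{j \ge 0} \lambda_j \le 64(L_0 + 2) k,
  \]
  and by the upper bound in Lemma \ref{T:bounds},
  \[
    \E V_{\lambda_J, L_J}(\mu_W) \le V_{\lambda_0,L_0}(\mu) + \frac{1}{64} \le \frac{3}{64}.
  \]
  Let $f^*$ be a conditionally independent copy of $f$ given $W$. The
  lower bound in Lemma \ref{T:bounds} now gives
  $\Prob(f \neq f^*) \le 1/2$. By Fano's inequality,
  $\frac12 \log \abs{S} \le I(f;W) + \log 2 \le (64 L_0 + 129) k$.
\end{proof}

The passage from Proposition \ref{T:bounded} to arbitrary bodies is
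the iteration and telescoping argument of \cite[Sections 3 and
4]{AMS}, which we reproduce in the form we need.

\begin{proof}[Proof of Theorem \ref{T:main}]
  Suppose first that $Z = Q(B_\infty^d)$ is a zonotope, with
  $Q : \R^d \to \R^n$ linear. Then $Q^*$ embeds $(\R^n, h_Z)$
  isometrically in $\ell_1^d$. Let $M(D, \eps)$ be the largest size of
  a subset of $D$ whose pairwise distances in the norm $h_Z$ exceed
  $\eps$; a subset of that size is an $\eps$-net for $D$.

  For $j \ge 1$ let $K_j = Z^\circ \cap 2^{-j} K$. Take a maximal
  subset of $Z$ whose pairwise distances in the norm $h_{K_j}$ exceed
  $1/4$, and choose a preimage in $B_\infty^d$ of each of its
  points. Proposition \ref{T:bounded}, applied to $Q^* K_j$, gives
  \[
    N(Z, \tfrac14 K_j^\circ) \le M(K_j, 2^{-7})^C = M(K \cap 2^j Z^\circ, 2^{j-7})^C.
  \]
  Since $K_j^\circ = \conv(Z \cup 2^j K^\circ) \subseteq Z + 2^j K^\circ$,
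  \[
    N(Z, 2^{j-1} K^\circ)
    \le N(Z, \tfrac14 K_j^\circ)\, N(\tfrac14 Z + 2^{j-2} K^\circ, 2^{j-1} K^\circ)
    \le N(Z, \tfrac14 K_j^\circ)\, N(Z, 2^j K^\circ).
  \]

  Write $\varphi(j) = \log M(K, 2^j)$. Let $D_1 \subseteq K$ have
  pairwise distances exceeding $2^{j+2}$, and let
  $D_2 \subseteq K \cap 2^j Z^\circ$ have pairwise distances exceeding
  $2^{j-7}$. The points $(x_1 + x_2)/2$ with $x_i \in D_i$ lie in $K$
  and have pairwise distances exceeding $2^{j-8}$. Hence
  \[
    \log M(K \cap 2^j Z^\circ, 2^{j-7}) \le \varphi(j-8) - \varphi(j+2).
  \]
  As $N(Z, 2^j K^\circ) = 1$ for large $j$, summing over $j \ge 1$
  yields
  \[
    \log N(Z, K^\circ) \le 10 C \varphi(-7) \le 10 C \log N(K, 2^{-8} Z^\circ).
  \]

  For a general zonoid $Z$, apply this to a zonotope $Z'$ with
  $Z \subseteq Z' \subseteq 2Z$. This gives
  $\log N(Z, K^\circ) \le 10 C \log N(K, 2^{-9} Z^\circ)$, and it
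  remains to replace $K$ by $2^{-9} K$.
\end{proof}

\section{Proof of Proposition \ref{T:scale}}
\label{S:scale}

The idea is to split the vector $X$ of a test according to its size
relative to its conditional mean absolute value. Where $X$ is not much
larger than this mean, the average of a few independent replies, all
included in $W$, serves as $g$. Such averaging goes back to Maurey
\cite{Pisier}; it is combined with an equilibrium argument, for a
different purpose, in \cite{MoYe}. Where $X$ is much larger than the
mean, independent copies of $X$ have nearly disjoint supports. One
reply to their average then envelops all of them, and its cost can be
shared. The part of intermediate size is made negligible by choosing
among $R$ thresholds.

Put $\eta = 1/R$ and $r = \lceil 2 \Gamma R^2 \rceil$. For
$1 \le i \le R+1$ let
\[
  s_i = L^{13^{i-1}}, \qquad T_i = s_i^4, \qquad
  u_i' = \frac{4 \lambda R^2}{T_i}, \qquad
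  u_i = \frac{16 \lambda \Gamma R^4}{T_i}.
\]
Note that $s_{R+1} = L'$, $R \le \Gamma$, and $s_i \ge L \ge 64
R$. Fix a finite $\eta$-net $F \subseteq K$. The loss is $2$-Lipschitz
in $X$, so restricting to tests with $X \in F$ lowers
$V_{\lambda/L, L'}$ by at most $2\eta$. Let $F'$ be the set of vectors
$x \ind_A$ with $x \in F$ and $A \subseteq [d]$.

Let $\Omega = [d] \times [-B, B]$ and $\Lambda = \abs{\Omega}$, where
$B \ge L'$ is so large that every $u_i \Lambda$ and $u_i' \Lambda$ is
at least $1$. Partition $\Omega$ into finitely many cells so that, up
to null sets, $G(x)$ is a union of cells for each
$x \in F' \cup \net_{L'}$. A \textbf{query} to $\xi \in F'$ consists
of the cell containing a uniform random point of $\Omega$, together
with one bit. The bit is $1$ if the cell lies in $G(\xi)$, and
otherwise it is $1$ with probability $\beta = 1/L'$. For
$u \ge 1/\Lambda$, a \textbf{record} of $\xi$ with intensity $u$ is a
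list of $\lceil u \Lambda \rceil$ independent queries.

\begin{lemma}
  \label{T:cost}
  Let $U_1, \dots, U_p$ be records of random vectors in $F'$, with
  fixed intensities of sum $u$. Suppose that the randomness used to
  make each record is independent of its vector, the earlier records,
  and a random variable $\Theta$, taken together. Then
  $I(\Theta; U_1, \dots, U_p) \le 2 \Gamma u$.
\end{lemma}

\begin{proof}
  The relative entropy of a query to a fixed $\xi$, with respect to a
  query to $0$, is
  $\Lambda^{-1} \norm{\xi}_1 \log(1/\beta) \le \Gamma/\Lambda$. There
  are at most $2 u \Lambda$ queries in all. By convexity and the chain
  rule, the conditional law of the records given $\Theta$ has relative
  entropy at most $2 \Gamma u$ with respect to independent records of
  $0$. This bounds the mutual information.
\end{proof}

The next lemma is a variant of the pinning lemma of Montanari
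\cite{Montanari} and Raghavendra and Tan \cite{RaTa}.

\begin{lemma}
  \label{T:pinning}
  For $j \in [T]$, let $\xi_j \in F'$ and $y_j \in \net_{L'}$ be
  random. Let $U_j$ be a record of $\xi_j$ with intensity $u$, made
  with randomness independent of $(\xi_j, y_j, U_{<j})$. If
  \[
    I(y_1, \dots, y_T ; U_1, \dots, U_T) \le \eta^2 T u,
  \]
  then there are randomized maps $\Phi_j$, taking values in the range
  of $y_j$, such that
  \[
    \frac{1}{T} \sum_{j=1}^T \E\, m\bigl(\xi_j, \Phi_j(U_{<j}, U_j)\bigr)
    \le \frac{1}{T} \sum_{j=1}^T \E\, m(\xi_j, y_j) + 3 \eta.
  \]
\end{lemma}

\begin{proof}
  Let $q = \lceil u \Lambda \rceil$. For $l \in [q]$ let $\mathcal{G}$
  consist of $U_{<j}$ and the first $l-1$ queries of $U_j$, and let
  $I_{j,l}$ be the mutual information between $y_j$ and the
  $l^{\mathrm{th}}$ query, given $\mathcal{G}$. By the chain rule
  $\sum_{j,l} I_{j,l} \le \eta^2 T u$, so the average of the $I_{j,l}$
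  is at most $\eta^2/\Lambda$. For $h \in \Omega$ put
  \[
    p(h) = \beta + (1-\beta) \Prob\bigl(h \in G(\xi_j) \mid \mathcal{G}\bigr),
    \qquad
    p'(h) = \beta + (1-\beta) \Prob\bigl(h \in G(\xi_j) \mid \mathcal{G}, y_j\bigr).
  \]
  These are the conditional probabilities that the next bit is $1$
  when the next point is $h$. Relative entropy dominates squared
  Hellinger distance \cite[Lemma 2.4]{Tsybakov}, so
  $\E \int_\Omega (\sqrt{p'} - \sqrt{p})^2 \le \Lambda I_{j,l}$.

  Draw $\hat{y}$ from the conditional law of $y_j$ given
  $\mathcal{G}$, independently of everything else. Then
  $(\hat y, \mathcal{G})$ has the same law as $(y_j, \mathcal{G})$,
  and therefore
  \[
    (1-\beta)\, \E \bigl[ m(\xi_j, \hat{y}) - m(\xi_j, y_j) \bigr]
    = \E \int_{G(y_j)} (p' - p)
    \le 2 \E \int_{G(y_j)} \sqrt{p'} \bigl(\sqrt{p'} - \sqrt{p}\bigr).
  \]
  Since $\E \int_{G(y_j)} p' \le \beta L' + 1 = 2$, the
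  Cauchy--Schwarz inequality bounds the right side by
  $2\sqrt{2 \Lambda I_{j,l}}$. Let $\Phi_j$ choose $l$ uniformly and
  return $\hat{y}$. Averaging over $j$ and $l$ gives an error of at
  most $2\sqrt{2} \eta/(1-\beta) \le 3\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{T:scale}]
  \emph{Step 1: a random process.} Time runs through $[T_R]$. For each
  $i \in [R]$, divide it into $T_i$ consecutive $i$-blocks of equal
  length. After drawing $f \sim \mu$ we will write a history, and
  $H_t$ denotes the part written before time $t$. The construction
  uses transition kernels $P_{i,t}$, $\alpha_t$, and $\rho_i$ between
  finite sets, which are chosen in Step 2.

  Given $(f, H_t)$, a \textbf{sample at time $t$} is generated as
  follows. Draw independent vectors $g_{i,l} \in \{-1,1\}^d$ from
  $P_{i,t}(\,\cdot \mid f, H_t)$, for $i \in [R]$ and $l \in [r]$, and
  call this array $\mathbf{g}$. Next draw $X \in F$ and
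  $A \subseteq [d]$ from $\alpha_t(\,\cdot \mid f, H_t,
  \mathbf{g})$. We require that, for all values of its arguments,
  $\alpha_t$ put each $\omega$ in $A$ with probability at most
  $1/L'$. Finally draw $\tau$ uniformly from $[1,2]$. Put
  \[
    \pi = \E\bigl[\abs{X} \bigm| f, H_t\bigr], \qquad
    A_i = A \cup \{\omega : \abs{X_\omega} > \tau s_i^{12} \pi_\omega\},
  \]
  and call $X \ind_{A_i}$ the \textbf{$i$-peak} of the sample. We have
  $\norm{\pi}_1 \le 1$, and by Markov's inequality
  \begin{equation}
    \label{E:sparse}
    \Prob(\omega \in A_i \mid f, H_t) \le 2 s_i^{-12}.
  \end{equation}
  Every sample below is drawn with fresh randomness. There are three
  kinds.

  \emph{Public samples.} At the end of the $j^{\mathrm{th}}$
  $i$-block, choose a uniform time in that block and draw a sample at
  that time. Append to the history a record $U_{i,j}$ of its $i$-peak,
  with intensity $u_i$. Nothing else enters the history.

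  \emph{Hidden samples.} When the history is complete, do the
  following for each $i$. In the $j^{\mathrm{th}}$ $i$-block choose a
  uniform time $t_j$, and draw $T_i$ samples at time $t_j$. Let
  $\bar{X}$ be the average of the resulting $s_i^8$ vectors $X$, and
  $\bar{A}$ the union of their sets $A_i$. By \eqref{E:sparse},
  $\Prob(\omega \in \bar{A} \mid f) \le 2 s_i^{-4} \le 1/L$, so
  $(f, \bar{X}, \bar{A})$ is an $L$-test for $\mu$. Draw an $L$-reply
  $(g,y)$ from $\rho_i(\,\cdot \mid f, \bar{X}, \bar{A})$.

  \emph{The final sample.} Choose $t$ uniformly in $[T_R]$, draw a
  sample at time $t$, and let $W = (t, H_t, \mathbf{g})$, where
  $\mathbf{g}$ is the array of this sample.

  \medskip

  \emph{Step 2: choice of the kernels.} We claim that the kernels can
  be chosen so that the following hold.
  \begin{enumerate}
  \item[(a)] For each $i$, the reply $(g,y)$ attains
    $v_{\lambda,L}(f, \bar{X}, \bar{A})$.
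  \item[(b)] For each $i$ and each time $t$ in the $j^{\mathrm{th}}$
    $i$-block, $P_{i,t}(\,\cdot \mid f, h)$ is a conditional law of
    the vector $g$ in (a), given $f$, $H_t = h$, and $t_j = t$.
  \item[(c)] For each $w$ with $\Prob(W = w) > 0$, the conditional law
    of $(f,X,A)$ for the final sample given $W = w$ maximizes
    $v_{\lambda/L, L'}$ among $L'$-tests for $\mu_w$ with $X \in F$.
  \end{enumerate}
  The allowed families of kernels form a compact convex subset of a
  finite-dimensional space. Apart from $\tau$ and $\pi$, the variables
  of Step 1 range over fixed finite sets, and their joint law depends
  continuously on the kernels. (The variable $\tau$ is there to make
  the law of $A_i$ continuous in $\pi$.)

  Given a family of kernels, run the process, and consider all
  families $(P', \alpha', \rho')$ which satisfy (a)--(c) relative to
  the laws so obtained. The kernel $\rho_i'$ must minimize a convex
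  function. The kernel $P_{i,t}'$ must solve the linear equations
  \[
    \Prob(f, H_t = h, t_j = t)\, P_{i,t}'(g \mid f,h) = \Prob(f, H_t = h, t_j = t, g).
  \]
  For each $w$, the corresponding part of $\alpha'$ must maximize
  $\Prob(W = w)$ times the value of the test which it defines for
  $\mu_w$, a concave function (taken to be $0$ if
  $\Prob(W=w) = 0$). All these functions and equations are jointly
  continuous in the old and new kernels, since values are continuous
  and bounded. The correspondence thus has nonempty convex values and
  a closed graph, and Kakutani's theorem \cite{Kakutani} provides a
  fixed point. We use these kernels from now on.

  \medskip

  \emph{Step 3: the information in $W$.} By Lemma \ref{T:cost}, the
  history carries information at most
  $2 \Gamma \sum_i T_i u_i = 32 \Gamma^2 R^5 \lambda$ about $f$. By
  (b), the variables $(f, t, H_t, g_{i,l})$ of the final sample have
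  the same law as $(f, t_j, H_{t_j}, g)$ with $j$ uniform. Since $g$
  is generated from $(f, \bar{X}, \bar{A})$ alone, data processing and
  \eqref{E:optimal} give $I(f; g_{i,l} \mid t, H_t) \le 4
  \lambda$. The $g_{i,l}$ are conditionally independent given
  $(f,t,H_t)$, so
  \[
    I(f;W) \le 32 \Gamma^2 R^5 \lambda + 4 R r \lambda \le 64 \Gamma^7 \lambda.
  \]

  By (c) and the choice of $F$, it remains to construct an $L'$-reply
  $(g^*, y^*)$ to the test $(f,X,A)$ of the final sample whose loss
  $\ell^*$ satisfies
  \begin{equation}
    \label{E:goal}
    \E \ell^* \le V_{\lambda,L}(\mu) + 47 \eta
    \qquad \text{and} \qquad
    I(f,X,A ; g^*, y^* \mid W) \le \frac{\eta \lambda}{L}.
  \end{equation}

  \medskip

  \emph{Step 4: splitting the tests.} Unadorned symbols now refer to
  the final sample. The sets
  $\{\omega : s_i \pi_\omega < \abs{X_\omega} \le s_{i+1}
  \pi_\omega\}$ for $i \in [R]$ are disjoint. Fix $i$ for which the
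  expected $\ell_1$ norm of the restriction of $X$ to this set is at
  most $\eta$. Write $s = s_i$, $T = T_i$, and $U_j = U_{i,j}$, and
  let $(g,y)$ be the reply in (a) for this $i$. For any sample put
  \[
    \xi = X \ind_{A_i}, \qquad X^\circ = X - \xi, \qquad
    X^{\lo} = X \ind_{\{\abs{X} \le s \pi\}}.
  \]
  Since $2 s^{12} \le s_{i+1}$, the choice of $i$ and \eqref{E:sparse}
  give
  \begin{equation}
    \label{E:gap}
    \E \norm{X^\circ - X^{\lo}}_1 \le \eta + 2 s^{-11} \le 2 \eta.
  \end{equation}

  Index the $s^8$ hidden samples of type $i$ by $\sigma$, write
  $A^\sigma$ for their sets $A_i$, and let
  \[
    \chi = s^{-8} \sum_{\sigma \neq \sigma'} \norm{X_\sigma \ind_{A^{\sigma'}}}_1.
  \]
  Given $f$, the history, and the times $t_j$, these samples are
  independent. Hence $\E \chi \le 2 s^{-4} \le \eta$ by
  \eqref{E:sparse}. We have
  \[
    \Bigl\Vert \bar{X} \ind_{\bar{A}^c} - s^{-8} \sum_\sigma X_\sigma^\circ \Bigr\Vert_1 \le \chi,
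    \qquad
    m(\bar{X} \ind_{\bar{A}}, y) \ge s^{-8} \sum_\sigma m(\xi_\sigma, s^8 y) - \chi.
  \]
  The second inequality is checked one coordinate at a time. If
  $\omega$ lies in just one $A^\sigma$, use that $m$ is homogeneous
  and Lipschitz. If it lies in at least two, every term of the sum is
  bounded by the corresponding contribution to $\chi$. From now on let
  $\sigma$ be a uniformly random index. By (a), the expected loss of
  $(g,y)$ is at most $V_{\lambda,L}(\mu)$, so
  \begin{equation}
    \label{E:parent}
    \E \inprod{X_\sigma^\circ}{f - g} + 2 \E\, m(\xi_\sigma, s^8 y)
    \le V_{\lambda,L}(\mu) + 4 \eta.
  \end{equation}
  Note that the sample $\sigma$, together with $f$, its time, and the
  history before that time, has the same law as the final sample
  together with $(f,t,H_t)$.

  \medskip

  \emph{Step 5: the low part.} Let
  $\bar{g} = r^{-1} \sum_l g_{i,l}$, which is a function of $W$. We
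  claim that
  \begin{equation}
    \label{E:low}
    \E \inprod{X^\circ}{f - \bar{g}} \le \E \inprod{X_\sigma^\circ}{f - g} + 11 \eta.
  \end{equation}
  Let $x^{\lo}$ and $\tilde{g}$ be the conditional means of $X^{\lo}$
  and $\bar{g}$ given $(f,t,H_t)$. By Hoeffding's inequality,
  $\abs{\bar{g}_\omega - \tilde{g}_\omega} > \eta$ has conditional
  probability at most $2 e^{-r \eta^2/2} \le 2/L'$. Since
  $\abs{X^{\lo}} \le s \pi$,
  \[
    \E \inprod{X^{\lo}}{\bar{g}} \ge \E \inprod{x^{\lo}}{\tilde{g}} - \eta - 4s/L'
    \ge \E \inprod{x^{\lo}}{\tilde{g}} - 2 \eta.
  \]
  In the $j^{\mathrm{th}}$ block, the $s^4$ hidden vectors $X^{\lo}$
  are conditionally i.i.d.\ and bounded by $s \pi$. By a variance
  bound in each coordinate, their average has expected $\ell_1$
  distance at most $s/s^2 \le \eta$ from its conditional mean
  $x^{\lo}(f, t_j, H_{t_j})$. Together with (b), this gives
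  \[
    \E \inprod{X_\sigma^{\lo}}{g} \le \E \inprod{x^{\lo}}{\tilde{g}} + \eta.
  \]
  Also $\E \inprod{X^{\lo}}{f} = \E \inprod{X_\sigma^{\lo}}{f}$. Thus
  \eqref{E:low} holds for $X^{\lo}$ and $X_\sigma^{\lo}$ with error
  $3 \eta$. By \eqref{E:gap}, passing to $X^\circ$ and
  $X_\sigma^\circ$ costs at most $4 \eta$ on each side.

  \medskip

  \emph{Step 6: the peak.} We use Lemma \ref{T:pinning} twice. Let
  $\xi_j'$ be the $i$-peak of a uniformly chosen hidden sample in the
  $j^{\mathrm{th}}$ block, and $U_j'$ a fresh record of it with
  intensity $u_i'$. By \eqref{E:optimal} and data processing,
  $I(y; U_1', \dots, U_T') \le 4 \lambda = \eta^2 T u_i'$. The lemma,
  with every $y_j$ equal to $s^8 y \in \net_{L'}$, gives maps $\Phi_j$
  such that
  \[
    \frac{1}{T} \sum_j \E\, m\bigl(\xi_j', \Phi_j(U_{<j}', U_j')\bigr)
    \le \E\, m(\xi_\sigma, s^8 y) + 3 \eta.
  \]

  Now let $\xi_j$ be the $i$-peak of the public sample in the
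  $j^{\mathrm{th}}$ block. Let $U_j''$ be a fresh record of it with
  intensity $u_i'$, and put $y_j = \Phi_j(U_{<j}', U_j'')$. Given $f$
  and the history before the last time of that block, $\xi_j$ and
  $\xi_j'$ have the same law, and each is independent of $U_{<j}'$. So
  $\E\, m(\xi_j, y_j)$ equals the $j^{\mathrm{th}}$ term in the last
  sum. The randomness used to make the public record $U_j$ is
  independent of $(\xi_j, y_j, U_{<j})$, because $U_{<j}'$ involves
  only samples at times in earlier blocks. By Lemma \ref{T:cost},
  applied to the $2T$ records $U_j'$ and $U_j''$ with
  $\Theta = (U_1, \dots, U_T)$,
  \[
    I(y_1, \dots, y_T ; U_1, \dots, U_T) \le 4 \Gamma T u_i' = \eta^2 T u_i.
  \]
  Lemma \ref{T:pinning} therefore gives maps $\Psi_j$ such that
  \[
    \frac{1}{T} \sum_j \E\, m\bigl(\xi_j, \Psi_j(U_{<j}, U_j)\bigr)
    \le \E\, m(\xi_\sigma, s^8 y) + 6 \eta.
  \]
  Their values lie in $s^8 \net_L \subseteq \net_{L'}$, and so have
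  norm at most $s^9$.

  Let $j$ be the index of the $i$-block containing the time $t$ of the
  final sample. Then $U_{<j}$ is part of $H_t$. Let $U^*$ be a fresh
  record of $\xi$ with intensity $u_i$, and put
  $y^* = \Psi_j(U_{<j}, U^*)$. The triple $(j, U_{<j}, \xi)$ has the
  same law as $(j, U_{<j}, \xi_j)$ with $j$ uniform. Hence
  \begin{equation}
    \label{E:peak}
    \E\, m(\xi, y^*) \le \E\, m(\xi_\sigma, s^8 y) + 6 \eta.
  \end{equation}

  \medskip

  \emph{Step 7: the reply.} We would like to use the signs of $y^*$ on
  the peak and $\bar{g}$ elsewhere, but $A_i$ is too costly to
  describe. Instead, draw $s^2$ further samples at time $t$, and apply
  to each the procedure which produced $y^*$. Call the results
  $y^{(1)}, \dots, y^{(s^2)}$, and put
  \[
    \theta = \max_l \abs{y^{(l)}}, \qquad
    D = \{\omega : \abs{y^*_\omega} > \theta_\omega\}, \qquad
    g^* = (\sgn y^*) \ind_D + \bar{g} \ind_{D^c}.
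  \]
  Given $(f,t,H_t)$, the vectors $y^*, y^{(1)}, \dots, y^{(s^2)}$ are
  i.i.d., so $\omega \in D$ has conditional probability at most
  $s^{-2}$. Also $\theta$ is conditionally independent of $A_i$, and
  $\norm{\theta}_1 \le s^{11}$. By \eqref{E:gap} and \eqref{E:sparse},
  \begin{equation}
    \label{E:flags}
    \E \norm{X^\circ \ind_D}_1 \le 2 \eta + \frac{1}{s} \le 3 \eta,
    \qquad
    \E \norm{\theta \ind_{A_i}}_1 \le \frac{2}{s} \le \eta.
  \end{equation}

  We bound the contribution of each coordinate to $\ell^*$, using
  \eqref{E:m}.
  \begin{itemize}
  \item On $A$, it equals $2 m(X_\omega, y^*_\omega)$.
  \item On $(A_i \setminus A) \cap D$, it is at most
    $2 m(X_\omega, y^*_\omega)$.
  \item On $(A_i \setminus A) \setminus D$, it is at most
    $2 \abs{X_\omega} \le 2 m(X_\omega, y^*_\omega) + 2 \theta_\omega$.
  \item Outside $A_i$, it is at most
    $X_\omega (f_\omega - \bar{g}_\omega) + 2 \abs{X_\omega} \ind_D(\omega)$.
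  \end{itemize}
  Summing, and applying \eqref{E:flags}, \eqref{E:low},
  \eqref{E:peak}, and \eqref{E:parent}, we get
  \[
    \E \ell^* \le \E \inprod{X^\circ}{f - \bar{g}} + 2 \E\, m(\xi, y^*) + 8 \eta
    \le V_{\lambda,L}(\mu) + 35 \eta.
  \]

  Finally, $(g^*, y^*)$ is determined by $W$, by $s^2 + 1$ records
  with intensity $u_i$, and by independent randomness. Lemma
  \ref{T:cost}, applied conditionally on $W$, gives
  \[
    I(f,X,A; g^*, y^* \mid W) \le 4 \Gamma s^2 u_i
    = \frac{64 \Gamma^2 R^4 \lambda}{s^2} \le \frac{\eta \lambda}{L},
  \]
  since $s \ge L \ge 64 \Gamma^2 R^5$. This proves \eqref{E:goal}.
\end{proof}

\section{Application: entropy numbers of operators}
\label{S:operators}

Since Theorem \ref{T:main} does not depend on the dimension, it
applies to operators of any rank through their finite-dimensional
pieces.

\begin{proof}[Proof of Corollary \ref{T:operators}]
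  Let $u : X \to L_1$ and $\eps > e_k(u)$. Suppose that
  $f_1, \dots, f_p$, with $p \ge 2$, lie in the unit ball of $L_1^*$
  and satisfy $\norm{u^*(f_i - f_j)} > 2048 \eps$ for $i \neq
  j$. Choose $x_{ij}$ in the unit ball of $X$ with
  $\inprod{u x_{ij}}{f_i - f_j} > 2048 \eps$. Let $K$ be the convex
  hull of the vectors $\pm u x_{ij}$, and $E \subseteq L_1$ their
  span. The unit ball $Z$ of $E^*$ is a zonoid.

  Moving the centers of a covering of $K$ into $K$ shows that
  $N(K, 2 \eps Z^\circ) \le 2^{k-1}$. By Theorem \ref{T:main},
  $N(Z, 1024 \eps K^\circ) \le 2^{b(k-1)}$. The restrictions of the
  $f_i$ to $E$ lie in $Z$, and no two lie in one translate of
  $1024 \eps K^\circ$. Thus $p \le 2^{bk - 1}$, and taking a maximal
  such family gives $e_{bk}(u^*) \le 2048 \eps$.

  The dual of a $C(\Omega)$ or $L_\infty$ space is an $L_1$ space. The
  second inequality follows from the same argument with $u = v^*$ and
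  the $f_i$ chosen in the unit ball of the domain of $v$.
\end{proof}

\section{Application: dual Sudakov minoration}
\label{S:Sudakov}

For a compact set $K$ in a hypermetric normed space $E$, the
\textbf{magnitude} $\Mag(K)$ is the supremum of
$\nu(K)^2 / \iint e^{-\norm{x-y}} \, d\nu(x) \, d\nu(y)$ over nonzero
finite signed measures $\nu$ on $K$. Theorem 1.2 of \cite{Meckes}
states that if $K$ is convex and $\dim E = n$, then
\begin{equation}
  \label{E:Meckes}
  \Mag(K) \le \sum_{m=0}^n 4^{-m} \mu_m^E(K).
\end{equation}
The first half of the following proof is the packing argument of
\cite[Section 4]{Meckes}.

\begin{proof}[Proof of Corollary \ref{T:dual-Sudakov}]
  Since $\mu_m^E$ is $m$-homogeneous, \eqref{E:Meckes} gives
  $\Mag(tK) \le e^k/2$. Suppose that $K$ contains $p$ points at
  pairwise distances exceeding $k/t$. The uniform measure on their
  dilates shows that $\Mag(tK) \ge (p^{-1} + e^{-k})^{-1}$, so
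  $p \le e^k$. Hence $N(\frac{t}{k} K, Z^\circ) \le e^k$, and Theorem
  \ref{T:main} applies to $\frac{t}{k} K$.
\end{proof}

When $Z = B_2^n$, the proof of \cite[Corollary 4.1]{Meckes} bounds the
right side of \eqref{E:Meckes} by $e^{C V_1(K)^{2/3}}$, where $V_1$ is
the first intrinsic volume. Taking $t = c k^{3/2}/V_1(K)$ for
$k \ge 1$ gives
\[
  \log N\bigl(B_2^n, C' k^{-1/2} V_1(K) K^\circ\bigr) \le bk,
\]
with absolute constants $c, C, C'$. This is the dual Sudakov
inequality of Pajor and Tomczak-Jaegermann \cite{PaTo}, which
Corollary \ref{T:dual-Sudakov} therefore extends from the ball to all
zonoids.

\section{Some remarks on the opposite inequality}
\label{S:remarks}

A zonoid can enter a covering problem as the covered body or as the
covering body, and so can its polar. Theorem \ref{T:main} and the
examples in \cite{OpenAI} settle the two cases in which the larger
covering number involves the zonoid itself: duality holds when it is
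covered, and can fail when it does the covering. Covering by the polar
of a zonoid leads to the following question, which we leave open.

\begin{question}
  \label{Q:reverse}
  Are there absolute constants $a, b$ such that
  $\log N(K, a Z^\circ) \le b \log N(Z, K^\circ)$ for every zonoid $Z$
  and every symmetric convex body $K$?
\end{question}

The obstacle to adapting our argument is visible in the proof of Lemma
\ref{T:bounds}. A net for $K$ in $\ell_1^d$ provides both parts of a
reply: the signs $g$, and an envelope $y$ of controlled norm. The
envelope is what allows Lemma \ref{T:pinning} to share the cost of one
reply among many peaks. A net for the cube in the seminorm $h_K$
provides substitutes for the signs, but we do not know how to extract
an envelope from it.

\end{document}
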